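\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\co}{\mathfrak c}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathfrak B}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\Large\bf Compactness, Images and Uniqueness of Loeb Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
We give necessary and sufficient conditions in Ross's compactness problem for Loeb spaces. In \S1 and \S2 we prove that all ultraproducts of finite sets over $\N$ are compact if and only if some Corson compact space carries a Radon measure of Maharam type $\co$. We also prove that a compact hyperfinite Loeb space of cardinality $\lambda=\lambda^\omega$ exists if and only if some compact Hausdorff space of cardinality $\lambda$ carries a Radon measure of type $\lambda$. In \S3 we show that the images of hyperfinite Loeb spaces are exactly the countably compact probability spaces, and that Ross's lifting theorem holds in every nonstandard universe if and only if there is no measurable cardinal. In \S4 we show that in the Cohen model all ultraproducts of finite sets over $\N$ are isomorphic, as measure spaces, to a single Radon space. Under MA$+\neg$CH they are not all isomorphic.
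\end{quote}

\section{Introduction}

Let $(X,\Sigma,\mu)$ be a probability space. A family $\C\subseteq\Sigma$ is \emph{inner regular} if $\mu(E)=\sup\{\mu(C):C\in\C,\ C\subseteq E\}$ for all $E\in\Sigma$. The space is \emph{compact} if it has an inner regular family in which every subfamily with the finite intersection property (f.i.p.) has a common point. It is \emph{countably compact} if this is required only of countable subfamilies. Radon spaces are compact and Loeb spaces are countably compact. Ross [R1], [R2] asked whether Loeb spaces are compact, and Aldaz [A] found an atomic one that is not.

Jin and Shelah [JS] studied hyperfinite counting measures and showed that the question has no uniform answer. For instance, a space with $\co=2^\omega$ internal subsets is compact under CH and in the Cohen model. It is compact under MA if the universe is $\co$-saturated, and it is not compact in the random real model. They have similar results at certain larger cardinals. All of these are sufficient conditions. They do not determine the cardinalities at which compact Loeb spaces occur. For the spaces most used in practice, the ultraproducts of finite sets over $\N$, they do not say exactly when compactness holds or whether it can depend on the ultrafilter.

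Two theorems of Ross are closely tied to his question. First, every compact probability space is an image of a Loeb space [R2]; this extends Anderson's theorem on Radon spaces [An]. Second, every Loeb measurable function into a metric space has a lifting, provided the nonstandard model satisfies a set-theoretic condition [R3]. We find the exact scope of both theorems as well.

A nonstandard universe here is an $\omega_1$-saturated extension of a superstructure over some set containing $\N$. A \emph{hyperfinite Loeb space} is an infinite hyperfinite set $\Omega$ with the complete Loeb measure $L$ of its normalized counting measure. Its \emph{weight} $w(\Omega)$ is the external cardinality of the family of internal subsets, so $|\Omega|\le w(\Omega)$. An \emph{ultraproduct over $I$} is a hyperfinite Loeb space $\prod_U\Omega_i$, where the sets $\Omega_i$ are finite and $U$ is a countably incomplete ultrafilter on $I$. Ultraproducts over $\N$ have cardinality and weight $\co$. We call $X$ an \emph{image} of $Y$ if there is a measure preserving map $Y\to X$. An \emph{isomorphism} is a bijection that is measure preserving in both directions.

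A family in a Boolean algebra is \emph{centered} if its finite meets are nonzero. As in [DP], $(\lambda,\theta)$ is a \emph{precaliber pair} if every family $\langle a_\alpha:\alpha<\lambda\rangle$ of nonzero elements of a probability algebra is centered on some index set of size $\theta$. We call $\theta$ a \emph{precaliber} if $(\theta,\theta)$ is such a pair. Let $\lambda^*$ be the least cardinal $\theta$ with $2^\theta>\lambda$. A compact space is \emph{Corson compact} if it embeds in some $\mathbb R^\Gamma$ so that every point has only countably many nonzero coordinates.

In \S1 we construct compact Loeb spaces. In \S2 we obtain the converses, and with them the following results of ZFC.

\smallskip
\emph{Theorem 5}: For every infinite $I$, some ultraproduct over $I$ has $2^{|I|}$ internal subsets of measure one such that each point lies in only countably many of them.

\smallskip
\emph{Theorem 6}: All ultraproducts over $\N$ are compact if and only if $(\co,\omega_1)$ is not a precaliber pair, if and only if some Corson compact space carries a Radon measure of Maharam type $\co$.

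\smallskip
\emph{Theorem 7}: Let $\lambda^\omega=\lambda$. A compact hyperfinite Loeb space of cardinality $\lambda$ exists if and only if some compact Hausdorff space of cardinality $\lambda$ carries a Radon measure of type $\lambda$. Such a $\lambda$ is $\co$, or the power of a strong limit cardinal of cofinality $\omega$, or a strong limit cardinal. In each case a single precaliber condition decides the matter.

\smallskip
In \S3 we apply Theorem 5 to the two theorems of Ross.

\smallskip
\emph{Theorem 9}: A probability space is an image of a hyperfinite Loeb space if and only if it is countably compact.

\smallskip
\emph{Corollary 10}: Every measurable function from a hyperfinite Loeb space into a standard metric space has a lifting if and only if there is no measurable cardinal.

\smallskip
In \S4 we ask whether the measure space $\prod_U\Omega_n$ depends on $U$ at all. If CH fails, a countable unstable structure has $2^{\co}$ nonisomorphic ultrapowers over $\N$ [FS]. Loeb spaces behave differently.

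\smallskip
\emph{Theorem 11}: Under CH, and also in the Cohen model, all hyperfinite Loeb spaces of weight $\co$ are isomorphic to one Radon measure on a Corson compact space.

\smallskip
\emph{Corollary 12}: The statement that all ultraproducts over $\N$ are isomorphic is independent of ZFC$+\neg$CH.

\smallskip
We do not address the conjecture at the end of [JS], that consistently no hyperfinite Loeb space is compact.

We write $E^\bullet$ for the class of $E$ in the measure algebra, $\nu$ for the usual measure on $2^\omega$, and $\B_\lambda$ for the measure algebra of $2^\lambda$. Radon measures are complete probability measures. Our reference for measure algebras is [F]. Results of [JS] are numbered as in its arXiv version.

\section{Towards compactness}

We begin with four known facts.

\hd{Fact 1:} The internal subsets of a hyperfinite Loeb space form an inner regular, countably compact family. Every measurable set differs from an internal set by a null set.

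\hd{Fact 2} (see [JK]): If $w(\Omega)=\lambda$, then $\lambda^\omega=\lambda$ and the measure algebra of $\Omega$ is isomorphic to $\B_\lambda$. Hence every probability algebra of type at most $\lambda$ embeds in it.

\medskip
Indeed, an internal set $A$ of positive measure has $\lambda$ internal subsets. By the Gilbert--Varshamov bound and transfer, $\lambda$ of them lie at mutual distance at least $L(A)/4$, so Maharam's theorem applies. For $\lambda^\omega=\lambda$, take $\omega$ disjoint internal sets of positive measure and use $\omega_1$-saturation.

\hd{Fact 3:} A complete probability space $X$ has a Boolean homomorphism $\ell$ from its measure algebra to its measurable sets with $\ell(a)^\bullet=a$. Thus $u(x)=\{a:x\in\ell(a)\}$ is an ultrafilter for each $x\in X$. If $r:X\to2^\omega$ is measure preserving, we can arrange that $(r^{-1}F)^\bullet\in u(x)$ whenever the Borel set $F$ has density one at $r(x)$.

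\medskip
This is the von Neumann--Maharam lifting theorem. For the last sentence, start its usual proof [F, 341G--341K] from the Lebesgue lower density on the subalgebra generated by $r$.

For the fourth fact, let $P$ be a countably infinite set and let $B$ be the completion of the poset of finite partial functions from $\lambda$ to $P$. For $s\subseteq\lambda$ let $B_s$ be the complete subalgebra generated by the coordinates in $s$. We say that $s$ \emph{supports} its members. By the c.c.c., every element has a countable support and $|B_s|\le(|s|+2)^\omega$.

\hd{Fact 4:} Let $I$ be infinite and $\lambda\le2^{|I|}$. There are a homomorphism $j$ from $\mathcal P(I)$ onto $B$ and functions $m:I\to\N$ and $g_\alpha:I\to P$ $(\alpha<\lambda)$ such that $j\{m=k\}=0$ for all $k$, and $j\{g_\alpha=p\}$ is the condition $\{(\alpha,p)\}$. If $I=\N$, then $m$ can be the identity.

\medskip
Here $j\{\dots\}$ is the value of $j$ at the set of $i\in I$ where the statement holds. To see Fact 4, take $2^{|I|}$ subsets of $I$ that are independent modulo the ideal generated by the level sets of $m$. For uncountable $I$, identify $I$ with $\N\times I$, let $m$ be the first coordinate, and use sets of the form $\N\times Y$. Map the independent sets onto $B$ and extend by Sikorski's theorem. To get $g_\alpha$, choose disjoint preimages of the conditions $\{(\alpha,p)\}$. What is left of $I$ has value $0$ and can be added to one of them.

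Every ultrafilter $\U$ on $B$ gives a countably incomplete ultrafilter $j^{-1}(\U)$ on $I$. This way of producing ultrafilters is the one used by Malliaris and Shelah [MS].

\begin{lemma}
Let $w(\Omega)=\lambda$, and let $\langle a_t:t\in T\rangle$ be nonzero elements of a probability algebra, with $|T|\le\lambda$. There are internal sets $D_{t,n}\subseteq\Omega$ with $\lim_nL(D_{t,n})=1$ and the following property. If $\{D_{t,n}:(t,n)\in Q\}$ has f.i.p., then the projection of $Q$ to $T$ is a union of countably many sets on each of which $\langle a_t\rangle$ is centered.
\end{lemma}

\pf By Fact 2, the measure algebra of $\Omega$ contains independent copies $\langle a^k_t:t\in T\rangle$, $k<\omega$, of the given family. Put $d_{t,n}=\bigvee_{k\le n}a_t^k$. Its measure tends to $1$. Choose an internal $D_{t,n}\subseteq\ell(d_{t,n})$ whose measure is within $2^{-n}$ of that of $d_{t,n}$.

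If the $D_{t,n}$ with $(t,n)\in Q$ have f.i.p., then the corresponding $d_{t,n}$ are centered, since $\ell$ is a homomorphism. Let $u$ be an ultrafilter containing them. The sets $\{t:a^k_t\in u\}$, $k<\omega$, cover the projection of $Q$. \quad$\Box$

\medskip
For any map $A\mapsto t(A)$ from the internal subsets of $\Omega$ to $T$, the family
\[\C=\{A\cap D_{t(A),n}:A\text{ internal},\ n<\omega\}\tag{$*$}\]
is inner regular.

\begin{theorem}
Suppose $\theta$ is regular and uncountable and $(\lambda,\theta)$ is not a precaliber pair. Suppose $w(\Omega)=\lambda$, and every family of fewer than $\theta$ internal subsets of $\Omega$ with f.i.p.\ has a common point. Then $\Omega$ is compact.
\end{theorem}

\pf Let $T$ be the family of internal subsets. Choose nonzero $\langle a_t:t\in T\rangle$ with no centered subfamily of size $\theta$, and let $t(A)=A$. By Lemma 1, a subfamily of $(*)$ with f.i.p.\ has size less than $\theta$. So it has a common point. \quad$\Box$

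\hd{Remark:} This is [JS, Theorem 2] with subsets of $2^\omega$ replaced by elements of an arbitrary probability algebra. The extra generality is what makes a converse possible.

\medskip
Suppose $\lambda=2^\kappa$ with $\kappa$ infinite. Then $2^\rho=\lambda^\rho=\lambda$ for $\kappa\le\rho<\lambda^*$. It follows that $\lambda^*$ is regular, that $\omega<\lambda^*\le\cf(\lambda)$, and that $\lambda^{<\lambda^*}=\lambda$. If $\lambda$ is a strong limit cardinal, then $\lambda^*=\lambda$.

\begin{lemma}
Suppose $\lambda=2^\kappa$ for an infinite $\kappa$, or $\lambda$ is a strong limit cardinal of uncountable cofinality. Let $2^{|I|}\ge\lambda$. There is an ultraproduct $\Omega$ over $I$ with $|\Omega|=w(\Omega)=\lambda$ whose internal subsets form the union of an increasing chain of algebras $\A_\xi$, $0<\xi<\lambda$, such that

(1) $|\A_\xi|\le(|\xi|+2)^\omega$;

(2) every subfamily of an $\A_\xi$ that has f.i.p.\ and size less than $\lambda^*$ has a common point.
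\end{lemma}

\pf Use Fact 4 with $P=\N$, and let $\Omega_i=\{0,\dots,g_0(i)\}$. Consider a sequence $A=\langle A(i):i\in I\rangle$ with $A(i)\subseteq\Omega_i$. It takes finitely many values on each level set of $g_0$. So the elements $j\{A=s\}$, for finite $s\subseteq\N$, have supremum $1$. We call this partition of unity the \emph{name} of $A$.

If $A$ and $A'$ have the same name, then $j\{A=A'\}=1$, and we identify them. Let $\mathcal S_\xi$ be the set of sequences whose names lie in $B_\xi$. It is closed under pointwise Boolean operations and has size at most $(|\xi|+2)^\omega$. Since $\cf(\lambda)>\omega$, every sequence belongs to some $\mathcal S_\xi$.

There are at most $\lambda$ nonempty sets of size less than $\lambda^*$ that are contained in a single $\mathcal S_\xi$. Choose nonempty $T_\xi\subseteq\mathcal S_\xi$, $0<\xi<\lambda$, so that each of these sets is $T_\xi$ for unboundedly many odd $\xi$. For even $\xi$, let $T_\xi$ consist of the sequences $\langle\Omega_i\smallsetminus\{g_\eta(i)\}:i\in I\rangle$ with $\eta<\xi$.

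We build an increasing chain of ultrafilters $\U_\xi$ on $B_\xi$, $0<\xi\le\lambda$. Let $\U_1$ contain no $j\{g_0=k\}$. At limit stages extend the union. Given $\U_\xi$, call $\xi$ \emph{active} if $j\{A\ne\emptyset\}\in\U_\xi$ for every finite intersection $A$ of members of $T_\xi$. In that case we require
\[j\{g_\xi\in A\}\in\U_{\xi+1}\quad\text{for all }A\in T_\xi.\]
These elements lie in $B_{\xi+1}$, and we check that they are centered together with $\U_\xi$. Let $b\in\U_\xi$, and let $A$ be a finite intersection of members of $T_\xi$. Then $b\wedge j\{A=s\}\ne0$ for some nonempty $s$. This element is in $B_\xi$, so it meets $j\{g_\xi=k\}$ for any $k\in s$. Hence $b\wedge j\{g_\xi\in A\}\ne0$. If $\xi$ is not active, extend $\U_\xi$ arbitrarily.

Let $U=j^{-1}(\U_\lambda)$ and $\Omega=\prod_U\Omega_i$. Let $\A_\xi$ consist of the classes of members of $\mathcal S_\xi$. Then (1) holds and $w(\Omega)\le\lambda$. A family as in (2) is represented by $T_\eta$ for some active $\eta$, and $g_\eta$ represents a common point. Every even stage is active, and the even stages give $\lambda$ distinct points. \quad$\Box$

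\begin{theorem}
Suppose that either

(a) $\lambda=2^\kappa$ for an infinite $\kappa$, and $(\lambda,\lambda^*)$ is not a precaliber pair, or

(b) $\lambda$ is a strong limit cardinal, and $\cf(\lambda)$ is uncountable and not a precaliber.

\noindent If $2^{|I|}\ge\lambda$, then some ultraproduct over $I$ of cardinality and weight $\lambda$ is compact.
\end{theorem}

\pf Take $\Omega$ from Lemma 3. In case (a), any family of fewer than $\lambda^*$ internal sets lies in a single $\A_\xi$, because $\lambda^*\le\cf(\lambda)$. So Theorem 2 applies with $\theta=\lambda^*$.

In case (b), let $T=\cf(\lambda)$ and let $\langle\xi_t:t\in T\rangle$ be increasing and cofinal in $\lambda$. Choose nonzero $\langle a_t:t\in T\rangle$ that is centered on no unbounded set. Let $t(A)$ be the least $t$ with $A\in\A_{\xi_t}$.

Consider a subfamily of $(*)$ with f.i.p. By Lemma 1, the ordinals $t(A)$ occurring in it are bounded in $T$. So the sets $A$ lie in a single $\A_\xi$, and fewer than $\cf(\lambda)$ sets $D_{t,n}$ occur. The whole subfamily therefore lies in a single $\A_{\xi'}$. Since $|\A_{\xi'}|<\lambda=\lambda^*$, it has a common point. \quad$\Box$

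\hd{Remark:} Case (b) follows the pattern of [JS, Theorem 6], where the universe is a special model and $\cf(\lambda)\le\co$.

\section{Towards non-compactness}

The next theorem is our main tool. A set of measure one will be avoided by almost every point, in the sense of indices: each point avoids all but countably many of the sets. The closest earlier construction is in [JS, Theorem 13], where a Loeb space is an increasing union of $\co^+$ null sets. Covers by Loeb null sets were also studied by Miller [Mi].

\begin{theorem}
Let $I$ be infinite and $\lambda=2^{|I|}$. There are an ultraproduct $\Omega$ over $I$, of cardinality and weight $\lambda$, and internal sets $G_\alpha\subseteq\Omega$ $(\alpha<\lambda)$ of Loeb measure one, such that each point of $\Omega$ lies in only countably many $G_\alpha$. If $I=\N$, we can take $\Omega=\prod_U\{0,\dots,n\}$.
\end{theorem}

\pf Regard $\N$ as a subset of $2^\omega$ through binary expansions, with the least significant digit first. Let $P$ be the set of clopen subsets of $2^\omega$. For $p\in P$, the set $p\cap\N$ has asymptotic density $\nu(p)$. Apply Fact 4, and put
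\[\Omega_i=\{0,\dots,m(i)\},\qquad N_\alpha(i)=\Omega_i\cap g_\alpha(i).\]
For $x\in\prod_i\Omega_i$, choose a countable set $s(x)\subseteq\lambda$ that supports $j\{x\in p\}$ for every $p\in P$. Define
\[b(x,\alpha)=j\{x\in g_\alpha\},\qquad d(\alpha,k)=\bigvee\{j\{g_\alpha=p\}:\nu(p)<1/k\}.\]

\hd{Claim 5.1} The elements $b(x,\alpha)$ with $\alpha\notin s(x)$, together with all the elements $d(\alpha,k)$, form a centered family.

\medskip
Proof of Claim 5.1: Take finitely many of these elements, and let $\alpha_1,\dots,\alpha_n$ be the distinct ordinals they involve. Let $B'$ be the complete subalgebra generated by the remaining coordinates. Fix an ultrafilter $\mathcal V$ on $B'$.

For $\bar p=(p_1,\dots,p_n)\in P^n$, let $[\bar p]=\bigwedge_lj\{g_{\alpha_l}=p_l\}$. Each $b\in B$ determines a unique $b^{\bar p}\in B'$ with $b\wedge[\bar p]=b^{\bar p}\wedge[\bar p]$. If $b$ has a support omitting $\alpha_l$, then $b^{\bar p}$ does not depend on $p_l$. The set
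\[\mathcal V_{\bar p}=\{b\in B:b^{\bar p}\in\mathcal V\}\]
is an ultrafilter containing $[\bar p]$. It suffices to find one $\bar p$ for which $\mathcal V_{\bar p}$ contains all the chosen elements.

For each $x$ there is a unique point $r_x(\bar p)\in2^\omega$ such that, for all $p\in P$,
\[r_x(\bar p)\in p\iff j\{x\in p\}\in\mathcal V_{\bar p}.\]
Thus $b(x,\alpha_l)\in\mathcal V_{\bar p}$ if and only if $r_x(\bar p)\in p_l$. If $\alpha_l\notin s(x)$, then $r_x(\bar p)$ does not depend on $p_l$.

Any finite subset of $2^\omega$ lies in a clopen set of arbitrarily small measure. So there is an ultrafilter $W$ on the set $P$ containing $\{p:r\in p\}$ for every $r\in2^\omega$ and $\{p:\nu(p)<1/k\}$ for every $k$. Let $W^n$ be the ultrafilter on $P^n$ given by ``for $W$-most $p_1$, \dots, for $W$-most $p_n$''. Clearly $d(\alpha_l,k)\in\mathcal V_{\bar p}$ for $W^n$-most $\bar p$.

Now suppose $\alpha_l\notin s(x)$, and fix $p_1,\dots,p_{l-1}$. The iterated limit
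\[r=\lim_{p_{l+1}\to W}\cdots\lim_{p_n\to W}r_x(\bar p)\]
exists in $2^\omega$ and does not depend on $p_l$. For $W$-most $p_l$ we have $r\in p_l$. Since $p_l$ is open, it then contains $r_x(\bar p)$ for $W$-most $p_{l+1}$, \dots, for $W$-most $p_n$. Hence $b(x,\alpha_l)\in\mathcal V_{\bar p}$ for $W^n$-most $\bar p$. There are only finitely many requirements, so some $\bar p$ meets them all. \quad$\Box$ (Claim 5.1)

\medskip
Extend the family of Claim 5.1 to an ultrafilter $\U$. Let $U=j^{-1}(\U)$ and $\Omega=\prod_U\Omega_i$, and let $G_\alpha$ be the complement of $\prod_UN_\alpha(i)$. The point represented by $x$ lies in $G_\alpha$ only if $\alpha\in s(x)$.

Suppose $\nu(p)<1/k$. On $\{g_\alpha=p\}$ we have $|N_\alpha(i)|<|\Omega_i|/k$, except for finitely many values of $m(i)$. Therefore
\[j\{|N_\alpha(i)|<|\Omega_i|/k\}\ge d(\alpha,k),\]
and so $L(G_\alpha)=1$. Finally, the $G_\alpha$ are nonempty and each point lies in countably many. This gives $\lambda\le|\Omega|\le w(\Omega)\le2^{|I|}=\lambda$. \quad$\Box$

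\medskip
We need a standard way of turning a family in a probability algebra into a compact space; compare [KM] and [MPZ, \S12].

\hd{Fact 5:} Let $\cf(\lambda)>\omega$, and let $\langle a_\alpha:\alpha<\lambda\rangle$ be nonzero elements of a probability algebra. Then some compact $K\subseteq2^\lambda$ carries a Radon measure of type $\lambda$, and $\langle a_\alpha\rangle$ is centered on $\{\alpha:x(\alpha)=1\}$ for every $x\in K$.

\medskip
To see this, adjoin elements $e_\alpha$ of measure $\frac12$, independent of each other and of the given algebra. Let $K$ be the Stone space of the algebra generated by the elements $a_\alpha\wedge e_\alpha$. For some $\varepsilon>0$ there are $\lambda$ many $a_\alpha$ of measure greater than $\varepsilon$. The corresponding generators are at mutual distance at least $\varepsilon/4$, so the type is $\lambda$.

\begin{theorem}
The following are equivalent.

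(1) Every hyperfinite Loeb space of weight $\co$ is compact.

(2) $\prod_U\{0,\dots,n\}$ is compact for every nonprincipal ultrafilter $U$ on $\N$.

(3) $(\co,\omega_1)$ is not a precaliber pair.

(4) Some Corson compact space carries a Radon measure of Maharam type $\co$.
\end{theorem}

\pf Clearly (1) implies (2). By Theorem 2 with $\theta=\omega_1$, (3) implies (1).

Assume (2). Take $\Omega$ and $\langle G_\alpha:\alpha<\co\rangle$ from Theorem 5, and let $\C$ witness the compactness of $\Omega$. Choose $C_\alpha\in\C$ of positive measure with $C_\alpha\subseteq G_\alpha$. If $\langle C_\alpha^\bullet\rangle$ is centered on a set $S$, then the $C_\alpha$ with $\alpha\in S$ have a common point. So $S$ is countable, which proves (3).

By Fact 5, (3) implies (4). Conversely, let $K\subseteq\mathbb R^\Gamma$ witness (4). The coordinates generate the measure algebra, so at least $\co$ of them are not almost everywhere zero. For each such $\gamma$, choose a set $\{x\in K:|x(\gamma)|\ge\varepsilon_\gamma\}$ of positive measure, with $\varepsilon_\gamma>0$. A centered family of these closed sets has a common point, and is therefore countable. \quad$\Box$

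\begin{theorem}
Let $\lambda=\lambda^\omega$ be infinite. The following are equivalent.

(1) Some hyperfinite Loeb space of weight $\lambda$ is compact.

(2) Some compact Hausdorff space of cardinality $\lambda$ carries a Radon measure of Maharam type $\lambda$.

(3) One of the following holds:

\quad(a) $\lambda=2^\kappa$, where $\kappa$ is $\omega$ or a strong limit cardinal of cofinality $\omega$, and $(\lambda,\lambda^*)$ is not a precaliber pair;

\quad(b) $\lambda$ is a strong limit cardinal and $\cf(\lambda)$ is not a precaliber.

\noindent Moreover, every compact hyperfinite Loeb space satisfies $|\Omega|=w(\Omega)$.
\end{theorem}

\pf Let $X$ be a complete probability space with $|X|\le\lambda$ and measure algebra $\B_\lambda$, and suppose $\C$ witnesses that $X$ is compact. Condition (1) supplies such an $X$, by Fact 2. So does (2): as $\cf(\lambda)>\omega$, we can restrict the measure to a homogeneous part of type $\lambda$. We show that $|X|=\lambda$ and that (3) holds.

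For $\alpha<\lambda$ and $l=0,1$, let $e^l_\alpha\in\B_\lambda$ be the event that coordinate $\alpha$ equals $l$. Represent $e^0_\alpha$ and $e^1_\alpha$ by disjoint sets $E^0_\alpha,E^1_\alpha\subseteq X$.

\hd{Claim 7.1} $(\lambda,\lambda^*)$ is not a precaliber pair.

\medskip
Proof of Claim 7.1: Suppose first that $\lambda=\omega_1$. Then CH holds and $\lambda^*=\omega_1$. Enumerate $2^\omega$ in type $\omega_1$, and for each $\alpha$ take a closed set of positive measure missing the first $\alpha$ points. No uncountable subfamily is centered.

Now let $\lambda>\omega_1$. Choose $C^l_\alpha\in\C$ inside $E^l_\alpha$ of measure greater than $3/8$, and let $c^l_\alpha$ be its class. Let $\tau_\alpha$ be the automorphism of $\B_\lambda$ that flips coordinate $\alpha$, and put
\[b_\alpha=(c^0_\alpha\vee\tau_\alpha c^0_\alpha)\wedge(c^1_\alpha\vee\tau_\alpha c^1_\alpha).\]
Then $b_\alpha$ has measure greater than $1/2$, and $b_\alpha\wedge e^l_\alpha\le c^l_\alpha$. Since $\tau_\alpha b_\alpha=b_\alpha$, it depends on a countable set $s_\alpha$ of coordinates with $\alpha\notin s_\alpha$. As $\lambda>\omega_1$, Hajnal's free set theorem [H] gives $S\subseteq\lambda$ of size $\lambda$ with $s_\alpha\cap S=\emptyset$ for all $\alpha\in S$.

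Suppose $\langle b_\alpha\rangle$ is centered on a set $T\subseteq S$ of size $\lambda^*$. These $b_\alpha$ do not depend on the coordinates in $T$. So for every $p\in2^T$ the elements $b_\alpha\wedge e_\alpha^{p(\alpha)}$, $\alpha\in T$, are centered. Hence the sets $C_\alpha^{p(\alpha)}$, $\alpha\in T$, have a common point. Different $p$ give different points, so $|X|\ge2^{\lambda^*}>\lambda$. This is a contradiction. \quad$\Box$ (Claim 7.1)

\hd{Claim 7.2} $\B_\lambda\smallsetminus\{0\}$ is not covered by fewer than $\lambda$ ultrafilters.

\medskip
Proof of Claim 7.2: Suppose $\rho<\lambda$ ultrafilters cover it. They separate the elements of $\B_\lambda$, so $2^\rho\ge\lambda$. Take the family of size $\lambda$ given by Claim 7.1. If $\lambda^*<\lambda$, one of the ultrafilters contains more than $\lambda^*$ of its members. If $\lambda^*=\lambda$, then $2^{\rho'}=\lambda$ for all $\rho'\in[\rho,\lambda)$. So $\lambda$ is regular by K\"onig's theorem, and one of the ultrafilters contains $\lambda$ members. Both cases contradict the choice of the family. \quad$\Box$ (Claim 7.2)

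\medskip
The ultrafilters $u(x)$, $x\in X$, of Fact 3 cover $\B_\lambda\smallsetminus\{0\}$. So $|X|=\lambda$, which also proves the last assertion of the theorem. There are now two cases.

\medskip
Case 1: $\lambda$ is not a strong limit cardinal. Let $\kappa<\lambda$ be least with $2^\kappa\ge\lambda$. By the Engelking--Kar\l owicz theorem [EK], there is $Y\subseteq2^\lambda$ of size at most $\kappa^\omega$ such that every countable partial function from $\lambda$ to $2$ extends to a member of $Y$.

Apply Fact 3 to the completed product measure on $2^\lambda$. For $a\ne0$, the set $\ell(a)$ contains a nonempty set depending on countably many coordinates, so it meets $Y$. Thus the $u(y)$, $y\in Y$, cover $\B_\lambda\smallsetminus\{0\}$, and Claim 7.2 gives $\kappa^\omega=\lambda$.

If $\kappa=\omega$, then $\lambda=2^\kappa$. Let $\kappa>\omega$. If $2^\rho\ge\kappa$ for some $\rho<\kappa$, then $2^\rho\ge\kappa^\omega=\lambda$, against the choice of $\kappa$. So $\kappa$ is a strong limit cardinal. Since $\kappa^\omega>\kappa$, it has cofinality $\omega$, and $2^\kappa=\kappa^\omega=\lambda$. With Claim 7.1 this gives (a).

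\medskip
Case 2: $\lambda$ is a strong limit cardinal. Write $X$ as an increasing union of sets $X_t$, $t<\cf(\lambda)$, of size less than $\lambda$. Since $2^{|X_t|}<\lambda$, two of the sets $E^0_\alpha$ have the same trace on $X_t$. Their symmetric difference misses $X_t$ and contains some $C_t\in\C$ of positive measure. No unbounded family of the $C_t$ has a common point, so none is centered. This gives (b).

\medskip
Conversely, assume (3). Theorem 4 gives (1). For (2), in case (a) take a family $\langle a_\alpha:\alpha<\lambda\rangle$ with no centered subfamily of size $\lambda^*$. In case (b), take $\langle\xi_t\rangle$ and $\langle a_t\rangle$ as in the proof of Theorem 4, and assign to $\alpha<\lambda$ the element $a_t$ for the least $t$ with $\alpha<\xi_t$. The family is centered only on sets of size less than $\lambda^*$ in case (a), and only on bounded sets in case (b). In both cases there are $\lambda$ such sets. So the space of Fact 5 has at most $\lambda$ points. By the first part of the proof it has exactly $\lambda$. \quad$\Box$

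\hd{Remark:} The counting in Claim 7.1 and the argument in Case 2 come from [JS, Theorems 9 and 10]. The passage from centered to independent families is related to [Pl].

\begin{corollary}
(1) Some ultraproduct over $\N$ is compact if and only if $(\co,\co^*)$ is not a precaliber pair.

(2) Under MA$+\neg$CH, some ultraproducts over $\N$ are compact and some are not.

(3) Under GCH, there is a compact hyperfinite Loeb space of cardinality $\lambda$ if and only if $\cf(\lambda)$ is the successor of a cardinal of cofinality $\omega$.
\end{corollary}

\pf Part (1) follows from Theorems 4 and 7.

Under MA$+\neg$CH, $\omega_1$ is a precaliber, so condition (3) of Theorem 6 fails. Also $\co^*=\co$. Every set of fewer than $\co$ reals is null, so the first argument of Claim 7.1 shows that $\co$ is not a precaliber. This proves (2).

Under GCH, a regular uncountable cardinal fails to be a precaliber exactly when it is the successor of a cardinal of cofinality $\omega$; see [AT] and [DP]. Now (3) follows from Theorem 7. \quad$\Box$

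\section{Towards Loeb preimages}

\begin{theorem}
A probability space is an image of a hyperfinite Loeb space if and only if it is countably compact.

More precisely, let $\Omega$ be the space given by Theorem 5 for $I$. Suppose $(X,\Sigma,\mu)$ has an inner regular, countably compact family of size at most $2^{|I|}$. Then the measure algebra of $X$ embeds in that of $\Omega$, and every measure preserving embedding is induced by a map $\Omega\to X$.
\end{theorem}

\pf Loeb spaces are countably compact. By Pachl's theorem ([P]; see [F, 452R]), every image of a countably compact probability space is countably compact. This proves one direction.

For the other, let $\lambda=2^{|I|}$ and list the given family as $\{C_\alpha:\alpha<\lambda\}$. The measure algebra of $X$ has type at most $\lambda$, so an embedding $\pi$ exists by Fact 2. Given any such $\pi$, put
\[M_\alpha=G_\alpha\cap\ell(\pi(C_\alpha^\bullet)).\]
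For $y\in\Omega$, the family $\{C_\alpha:y\in M_\alpha\}$ is countable, and its finite intersections have positive measure. Let $f(y)\in X$ be a common point of this family. Then $M_\alpha\subseteq f^{-1}(C_\alpha)$ for all $\alpha$.

Let $E\in\Sigma$, and choose $C_{\alpha_n}\subseteq E$ with $\mu(C_{\alpha_n})\to\mu(E)$. Then $\bigcup_nM_{\alpha_n}$ is a subset of $f^{-1}(E)$ with class $\pi(E^\bullet)$. The same holds for $X\smallsetminus E$. Since $L$ is complete, $f^{-1}(E)$ is measurable and has class $\pi(E^\bullet)$. \quad$\Box$

\medskip
Let $Y$ be a metric space in the standard universe. A \emph{lifting} of $f:\Omega\to Y$ is an internal $F:\Omega\to{}^*Y$ such that $f(y)$ is the standard part of $F(y)$ for almost all $y$.

\begin{corollary}
The following are equivalent, where (2) and (3) refer to all nonstandard universes.

(1) There is no measurable cardinal.

(2) Every partition of a hyperfinite Loeb space into null sets has a subfamily whose union is not measurable.

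(3) Every measurable function from a hyperfinite Loeb space into a standard metric space has a lifting.
\end{corollary}

\pf The implications from (1) are known. Countably compact measures and their images are perfect. Koumoullis [K] proved that, if there is no measurable cardinal, then (2) holds for every perfect measure and every perfect Borel measure on a metric space is tight. So a function as in (3) has separable range off a null set, and it has a lifting by [An].

Suppose $\kappa$ is measurable. A nonprincipal $\kappa$-complete ultrafilter on $\kappa$ defines a two-valued measure on $\mathcal P(\kappa)$. The ultrafilter itself is an inner regular, countably compact family. Theorem 9 gives a measure preserving $f:\Omega\to\kappa$, where $\Omega$ lies in an ultrapower of a superstructure containing $\kappa$. The fibers of $f$ are null and all their unions are measurable. So (2) fails.

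Give $\kappa$ the discrete metric, and suppose $F$ is a lifting of $f$. Then $F(y)={}^*(f(y))$ on an internal set $A$ of positive measure. As the fibers are null, $f[A]$ contains a countably infinite set $S$. But then $F[A]\cap{}^*S$ is internal and countably infinite, contradicting $\omega_1$-saturation. So (3) fails. \quad$\Box$

\hd{Remark:} Thus, if there is a measurable cardinal, neither the union theorem nor the lifting theorem of [R3] holds without some condition on the model.

\section{Towards uniqueness}

An $(\omega_1,\co)$-\emph{witness} in the sense of [JS] amounts to a family of $\co$ conull $F_\sigma$ subsets of $2^\omega$ such that each point lies in only countably many of them. One exists under CH. One also exists after adding $\lambda=\lambda^\omega$ Cohen reals [JS, proofs of Corollaries 3 and 5]. Jin and Shelah deduced compactness from such a witness. It yields much more.

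\begin{theorem}
Suppose there is an $(\omega_1,\co)$-witness. Then there is a Radon measure on a Corson compact space $K$ such that every hyperfinite Loeb space $\Omega$ of weight $\co$ is isomorphic to $K$. In fact, every measure preserving isomorphism between their measure algebras is induced by an isomorphism of the spaces.
\end{theorem}

\pf Index the witness by $R=2^\omega$, and write its members as $W_a=\bigcup_nF_{a,n}$, with the $F_{a,n}$ closed and increasing in $n$. Since $W_a$ is conull, $W_a\cup\{a\}$ contains a closed set of density one at $a$. Add this set to every $F_{a,n}$. We still have a witness, and now $F_{a,0}$ has density one at $a$. Let
\[K=\{(r,z)\in2^\omega\times2^{R\times\omega}:\ z(a,n)=1\text{ implies }r\in F_{a,n}\}.\]
This is a Corson compact space of cardinality $\co$.

Let $\mu$ be the following Radon measure. The coordinate $r$ has distribution $\nu$. Given $r$, the coordinates $z(a,n)$ are independent; $z(a,n)$ is a fair coin if $r\in F_{a,n}$, and is $0$ otherwise. The complement of $K$ is a union of null clopen sets, so $\mu(K)=1$.

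Let $\mathfrak A$ be the measure algebra of $\mu$. Say that $s\subseteq R$ \emph{supports} $b\in\mathfrak A$ if $b$ is measurable with respect to $r$ and the $z(a,n)$ with $a\in s$. Every element has a countable support. Conditional independence gives the following.

\begin{quote}
$(\dagger)$ Let $b\ne0$ be supported by $s$. Prescribe values for finitely many $z(a,n)$ with $a\notin s$, prescribing the value $1$ only when $b\le[r\in F_{a,n}]$. Then $b$ has nonzero meet with the prescribed event.
\end{quote}

The algebra $\mathfrak A$ is homogeneous of type $\co$. Indeed, let $b\ne0$ have countable support $s$. For each $a\notin s$, choose $n_a$ with $\mu(b\wedge[r\in F_{a,n_a}])>\mu(b)/2$. The elements $b\wedge[z(a,n_a)=1]$ are at mutual distance at least $\mu(b)/8$. So by Fact 2 there is an isomorphism between $\mathfrak A$ and the measure algebra of $\Omega$. Fix any one, and use it to identify the two algebras.

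Put $X_0=K$ and $X_1=\Omega$. Let $\C_1$ consist of the internal subsets of $\Omega$. Let $\C_0$ consist of the clopen subsets of $K$ and the self-supporting closed sets, that is, those whose nonempty relatively open subsets have positive measure. Distinct self-supporting closed sets have distinct classes. So each $\C_i$ is an inner regular, countably compact family of size $\co$.

Representing each coordinate by an internal set, we define $r(x)$ and $z(x)$ for $x\in\Omega$ too. In both spaces, the set on which a coordinate takes a given value belongs to $\C_i$. In both spaces choose ultrafilters $u(x)$ on $\mathfrak A$ as in Fact 3, with the density property for $r$.

Choose pairs of measurable sets $E^0_a\subseteq X_0$ and $E^1_a\subseteq X_1$, for $a\in R$, having the same class $e_a$, so that every member of $\C_i$ occurs as some $E^i_a$. Choose countable families $\mathcal Q^i_a\subseteq\C_i$ with conull union, each of whose members is contained in $E^i_a$ or disjoint from it. Then choose countable sets $s(a)\subseteq R$ such that $a\in s(a)$, the set $s(a)$ supports the classes of all members of $\mathcal Q^0_a\cup\mathcal Q^1_a$, and $a'\in s(a)$ implies $s(a')\subseteq s(a)$.

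Let $Z^i_a$ be the set of $x\in X_i$ such that

(1) $r(x)\in W_a$ and $r(x)\ne a$;

(2) $z(x)(a,n)=1$ for some $n$;

(3) $x\in E^i_a$ if and only if $e_a\in u(x)$;

(4) $u(x)$ contains the class of a member of $\mathcal Q^{1-i}_a$.

\noindent Each condition holds almost everywhere. Hence $G^i_a=\bigcap_{a'\in s(a)}Z^i_{a'}$ is conull.

Say that $x_0\in X_0$ and $x_1\in X_1$ \emph{match} if
\[x_0\in E^0_a\iff x_1\in E^1_a\]
for every $a$ such that $x_0\in G^0_a$ or $x_1\in G^1_a$.

\hd{Claim 11.1} Each point of either space matches $\co$ points of the other.

\medskip
Proof of Claim 11.1: Let $x\in X_i$ and $S=\{a:x\in G^i_a\}$. By (1), $S$ is countable and $r(x)\notin S$. Also $s(a)\subseteq S$ for $a\in S$. For each $a\in S$, use (4) to pick $Q_a\in\mathcal Q^{1-i}_a$ with $Q_a^\bullet\in u(x)$. Given $v\in2^\omega$, impose these conditions on $y\in X_{1-i}$:

(i) $r(y)=r(x)$;

(ii) $y\in Q_a$ for all $a\in S$;

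(iii) $z(y)(a,n)=0$ for all $n$, whenever $r(x)\in W_a$ and $a\notin S\cup\{r(x)\}$;

(iv) $z(y)(r(x),n)=v(n)$ for all $n$.

\noindent Taken coordinate by coordinate, they ask that $y$ belong to countably many members of $\C_{1-i}$.

The classes of the sets in (i) and (ii) are in $u(x)$ and are supported by $S$. The same is true of $[r\in F_{r(x),0}]$, because $F_{r(x),0}$ has density one at $r(x)$. So any finite meet of these classes is nonzero and supported by $S$. By $(\dagger)$, any finitely many of the conditions hold on a set of positive measure. Countable compactness now gives a point $y$ satisfying them all, and different $v$ give different points.

We check that $y$ matches $x$. If $a\in S$, then by (ii) and (3),
\[y\in E^{1-i}_a\iff Q_a\subseteq E_a^{1-i}\iff e_a\in u(x)\iff x\in E^i_a.\]
If $a\notin S$, then $x\notin G^i_a$. Moreover $y$ fails (1) or (2) for $a$, by (i) and (iii). So $y\notin G^{1-i}_a$, and nothing is required at $a$. \quad$\Box$ (Claim 11.1)

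\medskip
Both spaces have cardinality $\co$. By Claim 11.1, a back-and-forth construction of length $\co$ gives a bijection $h:X_0\to X_1$ such that every $x$ matches $h(x)$. For each $a$,
\[h^{-1}(E^1_a)\,\triangle\,E^0_a\subseteq X_0\smallsetminus G^0_a,\qquad h(E^0_a)\,\triangle\,E^1_a\subseteq X_1\smallsetminus G^1_a.\]
Thus $h$ and $h^{-1}$ carry members of $\C_0$ and $\C_1$, respectively, to measurable sets of the same class. By inner regularity and completeness they do so for all measurable sets. \quad$\Box$

\hd{Remarks:} (1) Under the hypothesis of Theorem 11, the Loeb measure is itself the Radon measure of a compact Hausdorff topology on $\Omega$.

(2) Every measure preserving automorphism of the Loeb algebra is then induced by an automorphism of the space $\Omega$. Ross [R0] studied this property under stronger saturation hypotheses. Point maps obtained from the compactness results of [JS] are used in the recent preprint [S].

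\begin{corollary}
In the Cohen model, all ultraproducts over $\N$ are isomorphic. If $2^{\omega_1}=\co$ and $(\co,\omega_1)$ is a precaliber pair, as under MA$+\neg$CH, then they are not all isomorphic. Hence their uniqueness is independent of ZFC$+\neg$CH.
\end{corollary}

\pf The first statement follows from Theorem 11. For the second, note that $\omega_1<\co^*\le\cf(\co)$. So Lemma 3 gives an ultraproduct $\Omega$ over $\N$ in which any $\omega_1$ internal sets with f.i.p.\ have a common point.

Given $\co$ conull subsets of $\Omega$, choose an internal subset of positive measure in each. Some $\omega_1$ of these have centered classes, and hence a common point. So $\Omega$ is not isomorphic to the space of Theorem 5. \quad$\Box$

\medskip
We close with the part of the uniqueness problem that we have not settled.

\hd{Question:} Is the statement that all ultraproducts over $\N$ are isomorphic equivalent to the conditions of Theorem 6?

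\medskip
By Corollary 12, uniqueness implies those conditions when $2^{\omega_1}=\co$. In the other direction, our proof of Theorem 11 uses the fact that the witness lives on a separable measure space.

\end{document}
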